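\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A Wiener-Ikehara theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wiener-Ikehara theorem for non-negative measures on $\R^d$ whose Laplace transform has an arbitrary meromorphic or algebraic singularity. Nothing is assumed about the geometry of the singular set or about growth at infinity. For almost every direction we find a single asymptotic formula, whose exponent and constant are determined by the real values of the transform, and we show that it holds precisely when the real part of the transform satisfies a pseudofunction boundary condition. We also obtain a dichotomy valid in every direction. Applications include multidimensional renewal theorems and a Tauberian theorem for multiple Dirichlet series with branch points.
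\end{abstract}

\maketitle

\section{Introduction}

The Wiener-Ikehara theorem derives the asymptotics of a non-decreasing function from the boundary behavior of its Laplace transform, without any control on the growth of the transform. This economy explains its constant use in number theory and probability. In one variable the subject is mature. Delange \cite{Delange} admitted branch points, local pseudofunctions have brought the boundary hypotheses to a necessary and sufficient form \cite{DV16}, and there are flexible quantified versions \cite{Debruyne}. Surveys can be found in \cite[Chapter III]{Korevaar} and \cite{PTZ}. Improving on Koga \cite{Koga}, Chen and Vindas recently obtained a form that yields the renewal theorem. It contains the following statement.

\begin{theorem}[{\cite[Theorem 1.3]{CV}}]\label{thCV}
Let $S$ be non-decreasing and let $F(s)=\int_{0^-}^\infty e^{-sx}\dd S(x)$ converge for $\Re e\:s>1$. If $\Re e\:F$ is bounded from below near $s=1$ and has $L^1_{loc}$-boundary behavior on $1+i(\R\setminus\{0\})$, then $e^{-x}S(x)\to\lim_{\sigma\to1^+}(\sigma-1)F(\sigma)$.
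\end{theorem}

Here no model singularity is subtracted, the main term is read off from real values of $F$, and only $\Re e\:F$ is constrained on the rest of the boundary.

Counting problems with several heights and random walks in $\R^d$ lead to Laplace transforms of several variables, for which no comparable theorem seems to be known. Gundlach \cite[Section 4]{Gundlach}, for instance, reports not having found a suitable one. The singularities now fill hypersurfaces, which may be curved, may cross or touch, and may themselves be singular. The available results are tied to particular geometries. De la Bret\`eche's widely used theorem \cite{Breteche} (see also \cite{Lichtin}) requires poles along hyperplanes and continuation, with polynomial bounds, to a wider tube. The renewal theorems of Ney and Spitzer \cite{NS}, Doney \cite{Doney}, and Stam \cite{Stam} concern one smooth hypersurface. For power series there are explicit formulas at smooth, multiple, and quadratic points \cite{PWM,BP,BMP}, and for $\Delta$-analytic functions \cite{LChen}. The real Tauberian theory of \cite{VDZ} is general, but it only describes the mass of regions of large diameter.

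Our goal is a theorem in $d$ variables that keeps the three features of Theorem \ref{thCV} and allows \emph{every} meromorphic or algebraic singularity. Let $\mu\neq0$ be a non-negative Radon measure on $\R^d$ and set
\[
F(s)=\int_{\R^d}e^{-s\cdot x}\dd\mu(x),\qquad \dd\mu_\alpha(x)=e^{-\alpha\cdot x}\dd\mu(x).
\]
We always assume that the interior $\Omega$ of $\{\sigma\in\R^d:F(\sigma)<\infty\}$ is non-empty. It is a convex set. We call $F$ \emph{algebroid} at $s_0\in\overline\Omega+i\R^d$ if there are holomorphic functions $H_0,\dots,H_l$ on a ball $W$ centered at $s_0$, not all zero, such that
\[
H_0+H_1F+\dots+H_lF^l=0\qquad\mbox{on }W\cap(\Omega+i\R^d).
\]
This is an open condition on $s_0$, and it covers meromorphic continuation.

The following objects depend only on the real values of $F$. The function
\[
h(x)=\inf_{\sigma\in\Omega}\sigma\cdot x
\]
is concave. Let $\mathcal C$ be the interior of the cone where it is finite. At almost every $\xi\in\mathcal C$ it is differentiable, and $\nabla h(\xi)\in\partial\Omega$ is then the unique minimizer of $\sigma\cdot\xi$ on $\overline\Omega$. If $F$ is algebroid at $\alpha\in\partial\Omega$, there are a rational number $m\geq0$ and a measure $\rho_\alpha\neq0$, carried by the normal cone $\mathcal N_\alpha=\{x:\alpha\cdot x=h(x)\}$, such that
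\begin{equation}\label{real}
\lim_{\varepsilon\to0^+}\varepsilon^mF(\alpha+\varepsilon\theta)=\int_{\R^d}e^{-\theta\cdot x}\dd\rho_\alpha(x)\qquad\mbox{whenever }\alpha+\theta\in\Omega
\end{equation}
(Lemma \ref{lemreal}). Moreover, $F$ then has a boundary distribution $F_\alpha(t)$ on $\alpha+i\R^d$.

Let $\xi\neq0$, let $L$ be a positive function, and let $V\subseteq\R^d$ be open. We say that $\Re e\:F$ has \emph{$(\xi,L)$-pseudofunction boundary behavior} on $\alpha+iV$ if
\begin{equation}\label{PF}
\langle\Re e\:F_\alpha(t),\varphi(t)e^{ir\xi\cdot t}\rangle=o(L(r))\quad\mbox{as }r\to\infty,\qquad\mbox{for each }\varphi\in\mathcal D(V).
\end{equation}
For $d=1$ and $L=1$ this is the usual local pseudofunction condition. If $L$ is a power of $r$, it holds wherever $F$ continues analytically. Convergence of measures will always mean vague convergence.

\begin{theorem}[Almost all directions]\label{thmain}
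The following holds for almost every $\xi\in\mathcal C$ such that $F$ is algebroid at $\alpha=\nabla h(\xi)$.

The Hessian $h''(\xi)$ exists. Let $p$ be its rank and $\Delta$ the product of the non-zero eigenvalues of $-h''(\xi)$, with $\Delta=1$ if $p=0$. The cone $\mathcal N_\alpha$ has dimension $d-p$ and contains $\xi$ in its relative interior. Near $\xi$, the measure $\rho_\alpha$ has a continuous density $\varrho$ with respect to Lebesgue measure on $\mathcal N_\alpha$. Put
\[
\Lambda(r)=r^{m-d+p/2},\qquad c=(2\pi)^{-p/2}\sqrt\Delta\:\varrho(\xi),\qquad\nu_r=\frac{\mu_\alpha(r\xi+\cdot\,)}{\Lambda(r)}.
\]
\begin{itemize}
\item[(i)] If $c=0$, then $\nu_r\to0$ as $r\to\infty$. If $c>0$, then $\nu_r(B)\asymp1$ for every sufficiently large ball $B$ centered at the origin.
\item[(ii)] If $F$ is algebroid at every point of $\alpha+i\R^d$, then
\[
\frac1R\int_R^{2R}\nu_r\:\dd r\to c\:\dd y\qquad\mbox{as }R\to\infty.
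\]
\item[(iii)] One has $\nu_r\to c\:\dd y$, that is,
\begin{equation}\label{formula}
\mu(r\xi+Y)=(c+o(1))\:r^{m-d+p/2}e^{rh(\xi)}\int_Ye^{\alpha\cdot y}\dd y
\end{equation}
for every bounded box $Y$, if and only if $\Re e\:F$ has $(\xi,\Lambda)$-pseudofunction boundary behavior on $\alpha+i(\R^d\setminus\{0\})$.
\end{itemize}
\end{theorem}

For $d=1$, formula \eqref{formula} is the one of Ikehara and Delange. For hyperplane poles ($p=0$) it has the shape of de la Bret\`eche's main term, and for a simple pole along a strictly convex hypersurface ($p=d-1$) it is the formula of Ney and Spitzer. The exponent $m-d+p/2$ is also familiar from the cases treated in \cite{PWM}. The point of Theorem \ref{thmain} is that, for non-negative measures, the same formula governs all singularities. Part (i) needs no hypothesis away from the real point $\alpha$, and part (ii) needs no non-lattice condition.

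Exceptional directions do exist, and they matter in arithmetic. For them we have a less explicit result.

\begin{theorem}[Arbitrary directions]\label{thall}
Let $F$ be algebroid at $\alpha\in\overline\Omega$ and let $\xi\neq0$. Then either $\mu_\alpha(r\xi+B)=O(r^{-A})$ for every ball $B$ and every $A>0$, or there is a function $L(r)=r^\kappa(\log r)^k$, with $\kappa\in\mathbb Q$ and $k\geq0$ an integer, such that
\begin{equation}\label{order}
\mu_\alpha(r\xi+B)\asymp L(r)
\end{equation}
for every sufficiently large ball $B$ centered at the origin.

In the second case, suppose also that $F$ is algebroid at every point of $\alpha+i\xi^\perp$. Then $\mu_\alpha(r\xi+\cdot\,)/L(r)$ converges if and only if $\Re e\:F$ has $(\xi,L)$-pseudofunction boundary behavior on $\alpha+i(\R^d\setminus\xi^\perp)$.
\end{theorem}

As a consequence, the leading term in de la Bret\`eche's theorem needs neither a wider tube nor growth estimates, and the poles may be replaced by branch points.

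\begin{corollary}[Multiple Dirichlet series]\label{corD}
Let $a(n)\geq0$ for $n\in\mathbb N^d$, let $\alpha\in[0,\infty)^d$, and let $D(s)=\sum_na(n)n_1^{-s_1}\cdots n_d^{-s_d}$ converge when $\Re e\:s_i>\alpha_i$ for all $i$. Given non-zero $\ell_1,\dots,\ell_l\in[0,\infty)^d$, numbers $b_1,\dots,b_l>0$, and $\xi\in(0,\infty)^d$, set
\[
H(s)=\frac{D(\alpha+s)}{\prod_i(\alpha_i+s_i)}\prod_j(\ell_j\cdot s)^{b_j},\qquad \Sigma(X)=\sum_{n_1\leq X^{\xi_1},\dots,n_d\leq X^{\xi_d}}a(n).
\]
\begin{itemize}
\item[(i)] Suppose that the $b_j$ are rational and that $H$ continues analytically to each point of $i\R^d$. Then either $\Sigma(X)=O(X^{\alpha\cdot\xi}(\log X)^{-A})$ for every $A$, or
\[
\Sigma(X)\sim C X^{\alpha\cdot\xi}(\log X)^\kappa(\log\log X)^k
\]
for some $C>0$, $\kappa\in\mathbb Q$, and integer $k\geq0$.
\item[(ii)] Suppose that $H$ has a $C^\infty$ extension to $[0,\infty)^d+i\R^d$. Let $\rho$ be the image of the measure $\prod_j\lambda_j^{b_j-1}\dd\lambda_j/\Gamma(b_j)$ on $(0,\infty)^l$ under $\lambda\mapsto\sum_j\lambda_j\ell_j$. If $\rho$ has a continuous density $\varrho$ on a neighborhood of $\xi$ in $\R^d$, then
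\[
\Sigma(X)=(H(0)\varrho(\xi)+o(1))X^{\alpha\cdot\xi}(\log X)^{b_1+\dots+b_l-d}.
\]
\end{itemize}
\end{corollary}

The main theorem also has a lattice counterpart.

\begin{theorem}[Power series]\label{thpower}
Let $\mu=\sum_{n\in\mathbb Z^d}a_n\delta_n$ with $a_n\geq0$, and keep the notation of Theorem \ref{thmain}. For almost every $\xi\in\mathcal C$ such that $F$ is algebroid at $\alpha$ and $\Re e\:F$ has $(\xi,\Lambda)$-pseudofunction boundary behavior on $\alpha+i(\R^d\setminus2\pi\mathbb Z^d)$, we have
\[
a_n=(c+o(1))\:r^{m-d+p/2}e^{\alpha\cdot n}\qquad\mbox{as }r\to\infty\mbox{ with }n=r\xi+O(1).
\]
\end{theorem}

We never deform contours or classify singularities. Resolution of singularities shows that some asymptotic law holds along each ray. O-minimality shows that averages along rays behave uniformly near almost every direction. Positivity then lets us identify the law by comparing it with \eqref{real}.

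Section \ref{secrenewal} applies Theorem \ref{thmain} to renewal theory. Section \ref{sectools} develops the tools on boundary behavior. Theorems \ref{thall} and \ref{thmain} are proved in Sections \ref{secall} and \ref{secmain}, Theorem \ref{thpower} in Section \ref{secpower}, and Corollary \ref{corD} in Section \ref{secD}. Section \ref{secremarks} contains examples showing that the restrictions in our statements are needed.

\section{Application: Renewal theorems}\label{secrenewal}

Let $P_1,\dots,P_l$ be non-negative Radon measures on $[0,\infty)^d$ without mass at the origin, whose Laplace transforms $G_j$ are finite somewhere. We call $P_j$ \emph{non-lattice} if it is not concentrated on $\{x:t\cdot x\in2\pi\mathbb Z\}$ for any $t\neq0$. The renewal measure of a process that runs through $l$ successive phases is
\[
U=U_1\ast\dots\ast U_l,\qquad U_j=\delta+U_j\ast P_j.
\]
Its Laplace transform is $F=\prod_j(1-G_j)^{-1}$, and $\Omega$ is the interior of $\{\sigma:G_j(\sigma)<1\mbox{ for all }j\}$. For $l=1$ the next result is of the classical type \cite{NS,Doney,Stam}. For $l\geq2$ the hypersurfaces $G_j=1$ may be tangent, and any number of them may pass through one point.

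\begin{theorem}\label{threnewal}
Let $P_1,\dots,P_l$ be non-lattice. For almost every $\xi\in\mathcal C$ such that all the $G_j$ are finite near $\alpha=\nabla h(\xi)$, formula \eqref{formula} holds for $\mu=U$, with $c>0$ and with $m$ equal to the number of indices $j$ for which $G_j(\alpha)=1$.
\end{theorem}

\begin{proof}
The function $F$ is meromorphic near $\alpha+i\R^d$. If $t\neq0$, then $G_j(\alpha+it)\neq1$, because $G_j(\alpha)\leq1$ and $P_j$ is non-lattice. So $F$ is analytic at $\alpha+it$, and Theorem \ref{thmain}(iii) applies.

Let $\mathcal J=\{j:G_j(\alpha)=1\}$ and $v_j=-\nabla G_j(\alpha)$. These are non-zero vectors of $[0,\infty)^d$. For $\theta\in(0,\infty)^d$,
\[
F(\alpha+\varepsilon\theta)\sim\varepsilon^{-|\mathcal J|}\prod_{j\notin\mathcal J}\frac1{1-G_j(\alpha)}\prod_{j\in\mathcal J}\frac1{v_j\cdot\theta}.
\]
Thus $m=|\mathcal J|$, and $\rho_\alpha$ is a positive multiple of the image of Lebesgue measure on $(0,\infty)^{\mathcal J}$ under $\lambda\mapsto\sum\lambda_jv_j$. Its density is positive on the relative interior of the cone generated by the $v_j$, $j\in\mathcal J$. By Lagrange's multiplier rule for convex constraints this cone is $\mathcal N_\alpha$. Hence $c>0$.
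\end{proof}

Taking $P_j=\sum_ng_j(n)\delta_{(\log n_1,\dots,\log n_d)}$ gives a renewal theorem for multiple Dirichlet series, in the spirit of \cite[Theorem 5]{Koga}. For example, let $f(n)$ count the ordered factorizations of $n\in\mathbb N^d$ into vectors different from $(1,\dots,1)$. Then $l=1$ and $F(s)=(2-\zeta(s_1)\cdots\zeta(s_d))^{-1}$. By Lemma \ref{lemdom} below we may test $\nu_r$ against the restriction of $e^{\alpha\cdot y}$ to the negative orthant. So, for almost every $\xi\in(0,\infty)^d$,
\[
\sum_{n_1\leq X^{\xi_1},\dots,n_d\leq X^{\xi_d}}f(n)\sim\frac{c}{\alpha_1\cdots\alpha_d}\:\frac{X^{h(\xi)}}{(\log X)^{(d-1)/2}}.
\]

\section{Boundary behavior in a given direction}\label{sectools}

\emph{Subanalytic} will mean globally subanalytic, and \emph{definable} will refer to the o-minimal structure $\R_{\mathrm{an},\exp}$; see \cite{vdDM}. A \emph{constructible} function is a sum of products of subanalytic functions and of logarithms of positive subanalytic functions. Such functions are definable. We use the following facts.
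\begin{itemize}
\item[(T.1)] As $\varepsilon\to0^+$, a constructible function of $\varepsilon$ either vanishes identically or is asymptotic to $C\varepsilon^q|\log\varepsilon|^k$, with $C\neq0$, $q\in\mathbb Q$, and $k\geq0$ an integer. For a subanalytic function $k=0$. This follows from Puiseux's theorem.
\item[(T.2)] If $g(z,t)$ is subanalytic and integrable in $t$ for every $z$, then $\int g(z,t)\dd t$ is constructible \cite{CLR}, \cite[Theorem 1.3]{CM}.
\item[(T.3)] A definable set with empty interior has closure of measure zero, and a definable function is $C^3$ off such a set. A definable function with countable range takes finitely many values.
\item[(T.4)] If a definable family $g_\delta(z)$ tends to $0$ pointwise as $\delta\to0^+$, the convergence is locally uniform off a closed null set.
\end{itemize}
To see (T.4), let $\bar g(z)=\limsup_{(z',\delta)\to(z,0)}|g_\delta(z')|$. If $\{\bar g>0\}$ had interior, then by (T.3) we would have $\bar g>\eta>0$ on an open set. The positive definable function $z\mapsto\sup\{\delta\leq1:|g_{\delta'}(z)|<\eta\mbox{ for all }\delta'<\delta\}$ is continuous at some point of that set, and there $\bar g\leq\eta$, a contradiction.

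\begin{lemma}\label{lemsub}
Let $F$ be algebroid at $\alpha\in\overline\Omega$ and at $\alpha+it_0$. Then $F$ is subanalytic on the intersection of $\Omega+i\R^d$ with a small ball centered at $\alpha+it_0$.
\end{lemma}

\begin{proof}
Near each of the two points, take the minimal polynomial of $F$ over the field of fractions of the holomorphic functions on the ball, and clear denominators. Let $Q\not\equiv0$ be the product of its leading coefficient and its discriminant. Off $\{Q=0\}$ the roots are simple and holomorphic.

By Landau's theorem, applied on a line that meets $\Omega$, the function $F$ cannot be continued analytically to a real point of $\partial\Omega$. Hence $\partial\Omega\subseteq\{Q=0\}$ near $\alpha$. In a small real ball around $\alpha$, the convex set $\Omega$ is therefore the interior of the closure of a union of components of $\{Q\neq0\}$, so it is subanalytic.

Let $W$ be a small ball centered at $\alpha+it_0$. The set $W\cap(\Omega+i\R^d)\setminus\{Q=0\}$ is subanalytic and connected. Over it, the graph of $F$ is a connected component of the zero set of the minimal polynomial, and hence is subanalytic. The lemma follows by continuity.
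\end{proof}

Let $F$ be algebroid at $\alpha\in\overline\Omega$ and let $\alpha+\theta\in\Omega$. Lemma \ref{lemsub} and (T.1) give an integer $M\geq0$ with
\begin{equation}\label{growth}
|F(\alpha+\varepsilon\theta+it)|\leq F(\alpha+\varepsilon\theta)\leq C\varepsilon^{-M},\qquad0<\varepsilon\leq1.
\end{equation}
The remaining observations in this paragraph use only \eqref{growth}. For the ball $B_R$ of radius $R\geq1$ centered at the origin,
\begin{equation}\label{tempered}
\mu_\alpha(B_R)\leq e^{|\theta|}F(\alpha+\theta/R)\leq Ce^{|\theta|}R^M.
\end{equation}
So $\mu_\alpha$ is tempered, and $F_\alpha(t)=\lim_{\varepsilon\to0^+}F(\alpha+\varepsilon\theta+it)$ is its Fourier transform. Writing $\check\varphi(x)=\int\varphi(t)e^{ix\cdot t}\dd t$, we have
\begin{equation}\label{conv}
\langle F_\alpha(t),\varphi(t)e^{ix\cdot t}\rangle=(\check\varphi\ast\mu_\alpha)(x).
\end{equation}
Taylor's formula in $\varepsilon$ and the Cauchy-Riemann equations give, with $\partial=-i\theta\cdot\nabla_t$,
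\begin{multline}\label{taylor}
\langle F_\alpha,\Phi\rangle=\sum_{j=0}^M\frac1{j!}\int F(\alpha+\theta+it)\,\partial^j\Phi(t)\dd t\\
+\frac1{M!}\int_0^1\!\!\int\varepsilon^MF(\alpha+\varepsilon\theta+it)\,\partial^{M+1}\Phi(t)\dd t\,\dd\varepsilon
\end{multline}
(cf. \cite[Theorem 3.1.15]{Hormander}). Both \eqref{conv} and \eqref{taylor} hold for compactly supported test functions of class $C^{M+1}$. For $\xi\neq0$ we abbreviate
\[
I_r(\varphi)=\langle F_\alpha(t),\varphi(t)e^{ir\xi\cdot t}\rangle.
\]

\begin{remark}\label{rmreal}
If $\theta\cdot\xi<0$, then $\mu_\alpha(r\xi+B_{\eta r})$ is exponentially small for small $\eta>0$, because $F(\alpha+\theta)<\infty$. By \eqref{tempered} and \eqref{conv}, $I_r(\varphi)$ then decays faster than every power of $r$. The admissible $\theta$ form an open set, so either this happens for some $\theta$, or $\theta\cdot\xi>0$ for all of them. In the latter case we apply the observation to $-\xi$. As $2\Re e\:F_\alpha(t)=F_\alpha(t)+F_\alpha(-t)$, it follows that for $L(r)=r^\kappa(\log r)^k$ condition \eqref{PF} is equivalent to
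\[
I_r(\varphi)=o(L(r))\qquad\mbox{for each }\varphi\in\mathcal D(V).
\]
We use it in this form from now on. It is a local condition.
\end{remark}

The next lemma is a standard consequence of resolution of singularities (cf. \cite[Chapter 7]{AGV} and \cite{Greenblatt}). We recall the argument because we need the exponents to be independent of the amplitude.

\begin{lemma}\label{lemosc}
Let $X\subset\R^n$ be a bounded open set whose boundary lies in the zero set of a function $Q\not\equiv0$ that is real analytic on a connected neighborhood of $\overline X$. Let $\ell\neq0$ be a linear form. There are a finite set $\mathcal E\subset\R$ and $q\in\mathbb N$ such that, for every smooth $\Phi$, the integral $\int_X\Phi e^{ir\ell}\dd x$ has a complete asymptotic expansion in the functions $e^{i\tau r}r^{-j/q}(\log r)^k$, where $\tau\in\mathcal E$, $j\geq0$, and $0\leq k<n$.
\end{lemma}

\begin{proof}
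By a finite partition of unity it suffices to work near one point $x_0\in\overline X$. Hironaka's theorem, in the form of \cite{Atiyah}, gives a proper analytic map $\pi$ onto a neighborhood of $x_0$ with two properties. It is an isomorphism off the zeros of $Q\cdot(\ell-\ell(x_0))$, and in suitable coordinates $u$ at each point the pull-back of this product is a monomial times a unit. The same is then true of each factor. At points of $\pi^{-1}(x_0)$ we can absorb a unit into a coordinate, so that $\ell\circ\pi=\ell(x_0)\pm u^a$ with $a\neq0$.

Finitely many such charts cover the preimage of a small neighborhood of $x_0$. Each open orthant of a chart lies in $\pi^{-1}(X)$ or is disjoint from it, and the Jacobian has constant sign on it. The integral thus becomes a finite sum of terms
\[
e^{ir\ell(x_0)}\int_{(0,\infty)^n}\chi(u)e^{\pm iru^a}\dd u,\qquad\chi\in\mathcal D(\R^n).
\]
These elementary integrals have expansions of the stated form, with $q$ any common multiple of the non-zero $a_i$ \cite[Section 7.2]{AGV}.
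\end{proof}

\begin{lemma}\label{lemexp}
Let $F$ be algebroid at $\alpha\in\overline\Omega$ and at $\alpha+it_0$. There are a neighborhood $V_0$ of $t_0$, a finite set $\mathcal E$, and $q\in\mathbb N$ such that, for every $\varphi\in\mathcal D(V_0)$, $I_r(\varphi)$ has a complete asymptotic expansion in the functions $e^{i\tau r}r^{M+1-j/q}(\log r)^k$, where $\tau\in\mathcal E$, $j\geq0$, and $0\leq k\leq d+1$.
\end{lemma}

\begin{proof}
Let $V_0$ be a small open cube centered at $t_0$. We may take $\theta$ small, since shrinking $\theta$ does not affect $M$. Apply \eqref{taylor} to $\Phi=\varphi e^{ir\xi\cdot t}$. The terms of the finite sum decay rapidly. The last term is a combination of integrals
\[
r^j\int_Yg(\varepsilon,t)\varphi_j(t)e^{ir\xi\cdot t}\dd t\,\dd\varepsilon,\qquad0\leq j\leq M+1,
\]
where $Y=(0,1)\times V_0$, $\varphi_j\in\mathcal D(V_0)$, and $g$ is the real or the imaginary part of $\varepsilon^MF(\alpha+\varepsilon\theta+it)$. In particular $|g|<C_1$ for some constant $C_1$.

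A non-zero holomorphic function cannot vanish on an open piece of $\alpha+\varepsilon\theta+i\R^d$. So $F(\alpha+\varepsilon\theta+it)$ and its complex conjugate are algebraic over the ring of complex-valued real analytic functions on a neighborhood of $\overline Y$. Hence so is $g$. Its graph therefore lies in the zero set of a non-zero real analytic function defined near $\overline Y\times\R$. Thus Lemma \ref{lemosc} applies to
\[
X=\{(\varepsilon,t,z):(\varepsilon,t)\in Y,\ -C_1<z<g(\varepsilon,t)\}.
\]
The integral of $\varphi_je^{ir\xi\cdot t}$ over $X$ differs from the required one by $C_1\int\varphi_je^{ir\xi\cdot t}\dd t$, which decays rapidly.
\end{proof}

Positivity enters through the following lemma. It adapts the usual boundedness step in the proof of the Wiener-Ikehara theorem (cf. \cite[Proposition 3.1]{DV16}). Let $L(r)=r^\kappa(\log r)^k$ with $\kappa\in\R$, and put $\nu_r=\mu_\alpha(r\xi+\cdot\,)/L(r)$ for $r\geq2$. The Fourier transform of $\nu_r$ satisfies $\langle\widehat\nu_r,\varphi\rangle=I_r(\varphi)/L(r)$.

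\begin{lemma}\label{lemdom}
Assume \eqref{growth}. If $I_r(\varphi)=O(L(r))$ for every test function supported in some fixed neighborhood of $0$, then there are $C$ and $N_0$ such that
\begin{equation}\label{dom}
\nu_r(y+B_1)\leq C(1+|y|)^{N_0}\qquad\mbox{for all }y\in\R^d\mbox{ and }r\geq2.
\end{equation}
\end{lemma}

\begin{proof}
Choose such a test function $\varphi_0$ with $\check\varphi_0\geq0$ everywhere and $\check\varphi_0\geq1$ on $B_1$. A multiple of the autocorrelation of a narrow bump function will do. By the Banach-Steinhaus theorem, $|\langle\widehat\nu_r,\varphi\rangle|\leq C\|\varphi\|_{C^{N_0}}$ for all $r\geq2$ and all smooth $\varphi$ supported in $\operatorname{supp}\varphi_0$. Now use $\nu_r(y+B_1)\leq\langle\widehat\nu_r,\varphi_0e^{iy\cdot t}\rangle$.
\end{proof}

Under \eqref{dom}, the measures $\nu_r$ and their averages form a relatively compact family. Vague convergence within this family extends to continuous functions that are $O(|y|^{-N_0-d-1})$. In particular, $\nu_r$ converges if and only if $\widehat\nu_r$ converges in $\mathcal D'(\R^d)$.

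\section{Proof of Theorem \ref{thall}}\label{secall}

Apply Lemma \ref{lemexp} with $t_0=0$. If all coefficients of the expansion vanish for all $\varphi\in\mathcal D(V_0)$, then Lemma \ref{lemdom} applies with $L(r)=r^{-A}$ for every $A$. This is the first alternative.

Otherwise, let $L(r)=r^\kappa(\log r)^k$ be the largest order that occurs with a non-zero coefficient for some $\varphi\in\mathcal D(V_0)$. Lemma \ref{lemdom} gives \eqref{dom}. Consequently $I_r(\varphi)=O(L(r))$ for \emph{all} $\varphi\in\mathcal D(\R^d)$.

Consider now any $t_0$ such that $F$ is algebroid at $\alpha+it_0$. A non-zero trigonometric polynomial does not tend to $0$, so the expansion near $t_0$ has no terms of order larger than $L$. For test functions supported near $t_0$ we therefore have
\begin{equation}\label{trig}
\langle\widehat\nu_r,\varphi\rangle=\sum_{\tau\in\mathcal E}c_\tau(\varphi)e^{i\tau r}+o(1).
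\end{equation}
Each $c_\tau$ is a distribution, being the limit of the Ces\`aro means of $e^{-i\tau r}\widehat\nu_r$. Since $I_{r+u}(\varphi)=I_r(\varphi e^{iu\xi\cdot t})$ and $L(r+u)\sim L(r)$, we get $c_\tau(\varphi e^{iu\xi\cdot t})=e^{iu\tau}c_\tau(\varphi)$. Differentiation in $u$ yields
\begin{equation}\label{support}
\operatorname{supp}c_\tau\subseteq\{t:\xi\cdot t=\tau\}.
\end{equation}

For $t_0=0$ some $c_\tau$ is non-zero, by the choice of $L$. By \eqref{support} there is $\varphi$ with $c_\tau(\varphi)\neq0$ that is annihilated by all the other $c_{\tau'}$. Then $|\int\check\varphi(-y)\dd\nu_r(y)|$ has a positive limit. By \eqref{dom}, the part of this integral outside a large ball $B$ is uniformly small. Hence $\nu_r(B)$ is bounded away from zero, and \eqref{order} follows. In particular, we are in the case $\theta\cdot\xi>0$ of Remark \ref{rmreal}.

Suppose that $F$ is algebroid on $\alpha+i\xi^\perp$ and that $\widehat\nu_r\to0$ off $\xi^\perp$. Near each point of $\xi^\perp$, \eqref{trig} and \eqref{support} force $c_\tau=0$ for $\tau\neq0$. So $\widehat\nu_r$ converges locally everywhere, and hence $\nu_r$ converges. Conversely, if $\nu_r\to\nu$, then $L(r+u)\sim L(r)$ shows that $\nu$ is invariant under translations along $\xi$. Thus $\widehat\nu$ is supported in $\xi^\perp$, and $\widehat\nu_r\to0$ off $\xi^\perp$. \qed

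\section{Proof of Theorem \ref{thmain}}\label{secmain}

We first justify \eqref{real}.

\begin{lemma}\label{lemreal}
If $F$ is algebroid at $\alpha\in\partial\Omega$, then \eqref{real} holds for a rational $m\geq0$ and a measure $\rho_\alpha\neq0$ carried by $\mathcal N_\alpha$. Moreover,
\begin{equation}\label{scaling}
R^{-m}\int g(y/R)\dd\mu_\alpha(y)\to\int g\:\dd\rho_\alpha\qquad\mbox{for each }g\in C_c(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemsub} and (T.1), $F(\alpha+\varepsilon\theta)\sim f(\theta)\varepsilon^{-m(\theta)}$ with $f(\theta)>0$ and $m(\theta)\in\mathbb Q$. Fatou's lemma gives $m(\theta)\geq0$. Since $\log F$ is convex, $m(\theta)$ is convex on the open set $\Omega-\alpha$. It is therefore continuous, and being rational it is constant. The continuity theorem for Laplace transforms now gives \eqref{real} and \eqref{scaling}. If $x\notin\mathcal N_\alpha$, then $\theta\cdot x<0$ for some admissible $\theta$, and $\rho_\alpha$ vanishes near $x$ by Remark \ref{rmreal}.
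\end{proof}

By homogeneity we may restrict ourselves to unit vectors $\xi$, and null sets will refer to the sphere. Write $\alpha(x)=\nabla h(x)$. For $T>0$ and even $N$, let
\[
\psi(y)=\psi_{T,N}(y)=C_{T,N}\prod_{j=1}^d\left(\frac{\sin(Ty_j/N)}{y_j}\right)^N,\qquad\int\psi=1.
\]
Then $0\leq\psi(y)\ll(1+|y|)^{-N}$. Also $\psi=\check\phi$, where $\phi$ is a piecewise polynomial function of class $C^{N-2}$ that is supported on $[-T,T]^d$ and positive inside. The heart of the proof is the next result.

\begin{proposition}\label{propmean}
Let $h$ be differentiable at the unit vector $\xi_*\in\mathcal C$, and let $F$ be algebroid at every point of $\alpha(\xi_*)+i[-T,T]^d$. There are a spherical cap $Z$ around $\xi_*$ and a number $N_*$ with the following property. For each even $N>N_*$ and each $y_0\in\R^d$, almost every $\xi\in Z$ satisfies the assertions of Theorem \ref{thmain} on $h''$, $\mathcal N_\alpha$, and $\rho_\alpha$, as well as
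\begin{equation}\label{mean}
\lim_{R\to\infty}\frac1R\int_R^{2R}(\psi\ast\nu_r)(y_0)\:\dd r=c.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha_*=\alpha(\xi_*)$. By Lemma \ref{lemsub} and compactness, there is a ball $W\subset\R^d$ around $\alpha_*$ such that $F$ is subanalytic on $(\Omega\cap W)+i[-T,T]^d$ and algebroid at the points of $\overline\Omega\cap W$. Fix $\theta$ with $\alpha_*+\theta\in\Omega\cap W$. Let $K$ be the intersection of $\overline\Omega$ with a closed ball around $\alpha_*$, so small that $K\subset W$ and $K+\theta\subset\Omega\cap W$. The function $\varepsilon\mapsto\max_{\alpha\in K}F(\alpha+\varepsilon\theta)$ is subanalytic. So \eqref{growth} and \eqref{tempered} hold uniformly for $\alpha\in K$, with a single $M$.

The minimizers of $\sigma\cdot x$ on $\overline\Omega$ are the supergradients of $h$ at $x$, and they tend to $\alpha_*$ as $x\to\xi_*$ \cite[Sections 23--25]{Rockafellar}. On the cone over a small cap $Z$ they thus lie in $K$, and there $h(x)=\min_{\alpha\in K}\alpha\cdot x$ is subanalytic. We take $N_*=4(d+M)$. At points of differentiability in this cone, define
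\[
u(x)=\int\psi(x+y_0-y)\dd\mu_{\alpha(x)}(y),\qquad w(x)=u(x)+|x|^{-d-1}.
\]
The added power of $|x|$ only serves to avoid degenerate cases.

\begin{claim}\label{claim1}
Almost every $\xi_0\in Z$ has a neighborhood $O$ in the sphere with the following properties. On the cone over $O$, the function $h$ is $C^3$ and its Hessian has constant rank. There are a function $L_1(R)=R^\lambda(\log R)^k$ and a positive continuous function $w_\infty$ on that cone, homogeneous of degree $\lambda$, such that
\begin{equation}\label{karamata}
\frac1{L_1(R)}\int\chi(r)w(Rr\xi)\dd r\to\int\chi(r)w_\infty(r\xi)\dd r\qquad\mbox{as }R\to\infty.
\end{equation}
The convergence is uniform for $\xi$ in compact subsets of $O$ and for $\chi$ in any relatively compact family of continuous functions supported in $[1/2,2]$.
\end{claim}

\begin{proof}
Since $\alpha(x)$ is constant on rays, \eqref{conv} gives, for $\delta>0$,
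\begin{align*}
\mathcal A(\xi,\delta):&=\int_0^\infty w(r\xi)r^{d+1}e^{-\delta r}\dd r\\
&=\frac1\delta+(d+1)!\left\langle F_{\alpha(\xi)}(t),\frac{\phi(t)e^{iy_0\cdot t}}{(\delta-i\xi\cdot t)^{d+2}}\right\rangle.
\end{align*}
By \eqref{taylor}, the last pairing is a finite sum of integrals of functions that are subanalytic in $(\xi,\delta,\varepsilon,t)$, and bounded for fixed $(\xi,\delta)$. Thus $\mathcal A$ is constructible, by (T.2). As $\mathcal A\geq1/\delta$, (T.1) yields
\[
\mathcal A(\xi,\delta)\sim\beta(\xi)\delta^{-q(\xi)}|\log\delta|^{k(\xi)}\qquad\mbox{as }\delta\to0^+,
\]
with $\beta>0$, $q\geq1$ rational, and $k$ an integer. These three functions are given by limits of definable functions, so they are definable. By (T.3) and (T.4), almost every $\xi_0$ has a neighborhood $O$ on which $q$ and $k$ are constant, $\beta$ is continuous, the asymptotic relation is uniform, and $h$ has the stated regularity.

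Put $\lambda=q-d-2$ and $w_\infty(r\xi)=\beta(\xi)r^\lambda/\Gamma(q)$. Let $R_j\to\infty$ and $\xi_j\to\xi\in O$. For $z>0$,
\[
\int_0^\infty\frac{w(R_jr\xi_j)}{L_1(R_j)}r^{d+1}e^{-zr}\dd r=\frac{\mathcal A(\xi_j,z/R_j)}{R_j^q(\log R_j)^k}\to\frac{\beta(\xi)}{z^q}.
\]
The limit is the Laplace transform of $w_\infty(r\xi)r^{d+1}$. As $w\geq0$, the continuity theorem shows that $w(R_jr\xi_j)\dd r/L_1(R_j)\to w_\infty(r\xi)\dd r$ on $(0,\infty)$. The sequences were arbitrary, so \eqref{karamata} holds with the stated uniformity.
\end{proof}

Fix such a $\xi_0$, let $\alpha_0=\alpha(\xi_0)$, and let $p$ be the rank of $h''$ near $\xi_0$. The function
\[
\Psi(x)=\alpha_0\cdot x-h(x)\geq0
\]
is convex and homogeneous of degree $1$, and its zero set is $\mathcal N_{\alpha_0}$. Near $\xi_0$ this set is a fiber of $\nabla h$. By the constant rank theorem it is there a manifold of dimension $d-p$, with tangent space $\ker h''$. Being a convex cone, it coincides near $\xi_0$ with a linear subspace $E$ of dimension $d-p$. For $x\in E$ near $\xi_0$, the form $\Psi''(x)=-h''(x)$ is positive definite on $E^\perp$. Denote its determinant on $E^\perp$ by $\Delta(x)$. Near $\xi_0$ we then have
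\begin{equation}\label{quadratic}
\Psi(x)\asymp\operatorname{dist}(x,E)^2,\qquad|\alpha(x)-\alpha_0|\ll\operatorname{dist}(x,E).
\end{equation}

Let $g$ be continuous and supported in a small neighborhood of $\xi_0$ in $\R^d$. We evaluate in two ways the integral
\[
J(R)=\int g(x/R)e^{-\Psi(x)}w(x)\dd x.
\]

\begin{claim}\label{claim2}
As $R\to\infty$,
\[
J(R)=R^{d-p/2}L_1(R)\left((2\pi)^{p/2}\int_E\frac{g(x)w_\infty(x)}{\sqrt{\Delta(x)}}\:\dd x+o(1)\right).
\]
\end{claim}

\begin{proof}
In polar coordinates, with $O'\subset O$ a small compact cap,
\[
J(R)=R^d\int_{O'}\int_{1/2}^2g(r\xi)r^{d-1}e^{-rR\Psi(\xi)}w(Rr\xi)\dd r\,\dd\xi.
\]
The functions $r\mapsto g(r\xi)r^{d-1}e^{-(r-1/4)z}$, with $\xi\in O'$ and $z\geq0$, form a relatively compact family. Applying \eqref{karamata} with $z=R\Psi(\xi)$, we obtain
\[
\frac{J(R)}{R^dL_1(R)}=\int g(x)w_\infty(x)e^{-R\Psi(x)}\dd x+o\left(\int_{O'}e^{-R\Psi(\xi)/4}\dd\xi\right).
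\]
The error is $o(R^{-p/2})$ by \eqref{quadratic}. Laplace's method in the variables of $E^\perp$ gives the main term.
\end{proof}

\begin{claim}\label{claim3}
As $R\to\infty$, we have $J(R)=R^m\left(\int g\:\dd\rho_{\alpha_0}+o(1)\right)$.
\end{claim}

\begin{proof}
Since $m\geq0$, terms of size $o(1)$ may be dropped. The summand $|x|^{-d-1}$ of $w$ contributes $O(1/R)$. Write the rest as a double integral in $(x,y)$, where $|x|\asymp R$.

By \eqref{tempered}, $u(x)\ll R^M$. If $|\alpha(x)-\alpha_0|>R^{-1/3}/2$, then $\Psi(x)\gg R^{1/3}$ by \eqref{quadratic}. So the points $x$ with $|\alpha(x)-\alpha_0|>R^{-1/3}$ contribute $o(1)$. Again by \eqref{tempered}, the pairs with $|x-y|>R^{1/4}$ contribute $O(R^{d+M-N/4})=o(1)$.

Euler's relation $h(x)=\alpha(x)\cdot x$ gives the identity
\begin{equation}\label{tilt}
e^{-\Psi(x)}\dd\mu_{\alpha(x)}(y)=e^{(\alpha(x)-\alpha_0)\cdot(x-y)}\dd\mu_{\alpha_0}(y).
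\end{equation}
For the remaining pairs the exponential on the right is $1+O(R^{-1/12})$. Integrating first in $x$, we find
\[
J(R)=\int K_R(y)\dd\mu_{\alpha_0}(y)+o(1),
\]
where $K_R$ is uniformly bounded and vanishes unless $y$ is within distance $R^{1/4}$ of $R\operatorname{supp}g$. Consider such points $y$.

If $|\alpha(y)-\alpha_0|\leq R^{-1/3}/2$, then the restriction on $\alpha(x)$ is automatic for $|x-y|\leq R^{1/4}$, because $|\alpha(x)-\alpha(y)|\ll R^{-3/4}$. Since $\int\psi=1$, we get $K_R(y)=g(y/R)+o(1)$ uniformly.

The other points $y$ form a set that can be covered by $O(R^d)$ unit balls with centers $x$ in the set. At each center $\Psi(x)\gg R^{1/3}$. By \eqref{tilt} and \eqref{tempered}, each ball has $\mu_{\alpha_0}$-measure $O(R^Me^{-\Psi(x)})$, so the whole set has measure $o(1)$.

Finally, $\mu_{\alpha_0}(B_{3R})\ll R^m$ by \eqref{scaling}. Hence $J(R)=\int g(y/R)\dd\mu_{\alpha_0}(y)+o(R^m)$, and \eqref{scaling} gives the claim.
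\end{proof}

We now compare the two evaluations. Taking $g\geq0$ with $g(\xi_0)>0$ shows that
\[
\gamma=\lim_{R\to\infty}\frac{L_1(R)}{\Lambda(R)}
\]
exists and is finite. Letting $g$ vary, we see that near $\xi_0$ the measure $\rho_{\alpha_0}$ has the continuous density $\varrho=\gamma(2\pi)^{p/2}\Delta^{-1/2}w_\infty$ on $E$. Thus $c=\gamma w_\infty(\xi_0)$.

The limit measure in \eqref{karamata} has no atoms, so we may take for $\chi$ the restriction of $1/\Lambda$ to $[1,2]$. This gives
\[
\frac1R\int_R^{2R}\frac{w(r\xi_0)}{\Lambda(r)}\dd r\to\gamma\int_1^2\frac{w_\infty(r\xi_0)}{\Lambda(r)}\dd r=c.
\]
The last equality is trivial if $\gamma=0$, while $\lambda=m-d+p/2$ if $\gamma>0$. Since $r^{-d-1}=o(\Lambda(r))$ and $u(r\xi_0)=\Lambda(r)(\psi\ast\nu_r)(y_0)$, this is \eqref{mean}.
\end{proof}

We can now complete the proof of the theorem. Call a rational $T>0$ \emph{admissible} for $\xi$ if $F$ is algebroid on $\alpha(\xi)+i[-T,T]^d$. If $F$ is algebroid at $\alpha(\xi)$, all small $T$ are admissible. For each $T$, countably many caps from Proposition \ref{propmean} cover the directions for which $T$ is admissible. Outside a single null set of directions, the conclusions of the proposition therefore hold for every admissible $T$, every sufficiently large even $N$, and every $y_0\in\mathbb Q^d$. Fix such a direction $\xi$ and an admissible $T$.

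On any ball $B$, a finite sum of rational translates of $\psi$ is bounded below. So \eqref{mean} shows that the averages of $\nu_r(B)$ over $[R,2R]$ are bounded. In Theorem \ref{thall} we thus have either the first alternative or $L=O(\Lambda)$. In both cases the proof in Section \ref{secall} shows that Lemma \ref{lemdom} applies with $\Lambda$, so our measures $\nu_r$ satisfy \eqref{dom}.

Take $N\geq N_0+d+3$ large, and let $\bar\nu$ be any limit point of $R^{-1}\int_R^{2R}\nu_r\dd r$. By \eqref{mean} and continuity,
\begin{equation}\label{constant}
\psi\ast\bar\nu=c\qquad\mbox{on }\R^d.
\end{equation}
If $\chi\in\mathcal D((-T,T)^d)$, then $\chi/\phi$ is of class $C^{N-2}$. Hence $\check\chi=\psi_1\ast\psi$, where $\psi_1(y)\ll(1+|y|)^{2-N}$ and $\int\psi_1=\chi(0)/\phi(0)=(2\pi)^d\chi(0)$. Fubini's theorem and \eqref{constant} give
\begin{equation}\label{delta}
\widehat{\bar\nu}=(2\pi)^dc\,\delta\qquad\mbox{on }(-T,T)^d.
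\end{equation}
Under the hypothesis of (ii) every rational $T$ is admissible. So $\bar\nu=c\:\dd y$ for every limit point, which proves (ii).

Unless we are in the second alternative with $L=\Lambda$, we have $\nu_r\to0$, and \eqref{constant} gives $c=0$. If $L=\Lambda$, then $\nu_r(B)\asymp1$ for large $B$. Hence $\bar\nu\neq0$, and \eqref{constant} gives $c>0$. This proves (i).

The necessity in (iii) follows from \eqref{dom}. For the sufficiency we prove slightly more. If $V$ is an open neighborhood of $0$ and $\Re e\:F$ has $(\xi,\Lambda)$-pseudofunction boundary behavior on $\alpha+i(V\setminus\{0\})$, then
\begin{equation}\label{local}
\widehat\nu_r\to(2\pi)^dc\,\delta\qquad\mbox{in }\mathcal D'(V).
\end{equation}
This is clear if $c=0$. If $c>0$, use \eqref{trig} near $t_0=0$. By hypothesis each $c_\tau$ is supported at the origin, so $c_\tau=0$ for $\tau\neq0$ by \eqref{support}. Thus $\widehat\nu_r\to c_0$ near $0$, and \eqref{delta} identifies $c_0$. This proves \eqref{local}. The case $V=\R^d$, together with \eqref{dom}, gives (iii). \qed

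\section{The power series case: proof of Theorem \ref{thpower}}\label{secpower}

Let $V=(-2\pi,2\pi)^d$, and choose $\varphi\in\mathcal D(V)$ with $\sum_{j\in\mathbb Z^d}\varphi(t+2\pi j)=(2\pi)^{-d}$. Then $\varphi(0)=(2\pi)^{-d}$, $\check\varphi(0)=1$, and $\check\varphi$ vanishes on $\mathbb Z^d\setminus\{0\}$. With $y=n-r\xi$, formula \eqref{conv} becomes
\[
a_ne^{-\alpha\cdot n}=\Lambda(r)\langle\widehat\nu_r,\varphi e^{iy\cdot t}\rangle.
\]
For bounded $y$ these test functions lie in a compact subset of $\mathcal D(V)$. Hence \eqref{local} shows that the pairing tends to $c$. \qed

\section{Proof of Corollary \ref{corD}}\label{secD}

Let $S(x)$ be the sum of $a(n)$ over $\log n_i\leq x_i$ for all $i$, and let $\dd\mu=S(x)\dd x$. Then $\Sigma(e^r)=S(r\xi)$ and
\[
F(\alpha+s)=H(s)\prod_j(\ell_j\cdot s)^{-b_j}.
\]
In both parts \eqref{growth} holds with $\theta=(1,\dots,1)$.

We first pass from measures to pointwise values. Suppose that $\mu_\alpha(r\xi+\cdot\,)/L(r)\to\nu$, where $L(r)=r^\kappa(\log r)^k$. The measure $\nu$ is invariant under translations along $\xi$. Given $u>0$, let $\chi_u$ be a continuous probability density supported in $\{y:|y_i|\leq u\xi_i\}$, and put $C_u=\int\chi_u(y)e^{\alpha\cdot y}\dd\nu(y)$. On the support of $\chi_u$,
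\[
S(r\xi-u\xi+y)\leq S(r\xi)\leq S(r\xi+u\xi+y).
\]
Integrating against $\chi_u$, we find that all limit points of $S(r\xi)e^{-r\alpha\cdot\xi}/L(r)$ lie between $e^{-u\alpha\cdot\xi}C_u$ and $e^{u\alpha\cdot\xi}C_u$. Letting $u\to0$ shows that the limit exists, and that it equals $C$ if $\nu=C\dd y$. If $\nu\neq0$, we can make $C_u>0$ by taking $u$ large, so the limit is positive.

(i) The function $F$ is algebroid on all of $\alpha+i\R^d$, so Theorem \ref{thall} applies. Its first alternative gives the upper bound, since $S(r\xi)\leq\mu(r\xi+[0,1]^d)$. In the second alternative we must check the boundary condition near each $t_0$ with $\xi\cdot t_0\neq0$. The factors with $\ell_j\cdot t_0\neq0$ are smooth near $t_0$. The boundary value of the product of the other factors is invariant under translations along $t_0$. Repeated integration by parts in the direction $t_0$ shows that $I_r(\varphi)$ decays rapidly for $\varphi$ supported near $t_0$. Thus $\mu_\alpha(r\xi+\cdot\,)/L(r)$ converges, and the limit is non-zero by \eqref{order}.

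(ii) This part needs only Lemma \ref{lemdom}. The measure $\rho$ has Laplace transform $\prod_j(\ell_j\cdot s)^{-b_j}$ and is homogeneous of degree $b=\sum b_j$. Hence $F_\alpha(t)=H(it)\widehat\rho(t)$. For $\varphi\in\mathcal D(\R^d)$ we get $I_r(\varphi)=(\psi_1\ast\rho)(r\xi)$, where $\psi_1(x)=\int H(it)\varphi(t)e^{ix\cdot t}\dd t$ is a Schwartz function. For small $\eta>0$, the density of $\rho$ on $r\xi+B_{\eta r}$ is $r^{b-d}\varrho(y/r)$, and the complement contributes a rapidly decaying term. Therefore
\[
r^{d-b}I_r(\varphi)\to\varrho(\xi)\int\psi_1=(2\pi)^dH(0)\varrho(\xi)\varphi(0).
\]
By Lemma \ref{lemdom}, $r^{d-b}\mu_\alpha(r\xi+\cdot\,)\to H(0)\varrho(\xi)\dd y$, and the result follows. \qed

\section{Concluding remarks}\label{secremarks}

\begin{remark}
One might hope to replace the boundary condition in Theorem \ref{thmain}(iii) by the requirement that all other poles on $\alpha+i\R^d$ have order less than $m$. This fails already for a rational function of three variables. Let $q(s)=s_1^2-s_2^2-s_3^2$, and let $\tau=\sqrt q$ on the forward light cone. The sum of the retarded fundamental solutions of the wave and Klein-Gordon equations is the non-negative measure on this cone
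\[
\dd\mu=\frac{1+\cos\tau(x)}{2\pi\tau(x)}\dd x,\qquad\mbox{with}\quad F(s)=\frac1{q(s)}+\frac1{q(s)+1}.
\]
Here $\alpha=0$, $m=2$, $p=0$, and all other poles on $i\R^3$ are simple. Yet $\nu_r$ oscillates for every $\xi$ inside the cone. Its mean has density $1/(2\pi\tau(\xi))$, in agreement with part (ii).
\end{remark}

\begin{remark}
The constant $c$ may vanish on an open set of directions, and then Theorem \ref{thmain} gives only an upper bound. For example, $(s_1^2-s_2^2-s_3^2-s_4^2)^{-1}$ is the Laplace transform of a non-negative measure carried by the boundary of the light cone. This is a lacuna in the sense of \cite{ABG}. On the other hand, if $p=d-1$ and $m>0$, then $\rho_\alpha$ is a non-zero homogeneous measure on a ray with no atom at $0$, and so $c>0$.

Bounded singularities, such as square roots, have $m=0$. For them one should apply the theorem to $|x|^{2j}\dd\mu(x)$, whose transform is algebroid wherever $F$ is. Some $j$ gives $m>0$. Otherwise the Puiseux series of $F(\alpha+\varepsilon\theta)$ would be a power series, contradicting Landau's theorem.
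\end{remark}

\begin{remark}
The exceptional set in Theorem \ref{thmain} cannot be removed, and the logarithms in Theorem \ref{thall} do occur. Take
\[
D(s_1,s_2)=\zeta(s_1)^{1/2}\zeta(s_2)^{1/2}\zeta(s_1+s_2-1).
\]
For $\xi_1\neq\xi_2$, Corollary \ref{corD}(ii) gives $\Sigma(X)\asymp X^{\xi_1+\xi_2}$. The coefficients of $\zeta^{1/2}$ have summatory function asymptotic to $x/\sqrt{\pi\log x}$, so for $\xi=(1,1)$ we have instead
\[
\Sigma(X)\sim\frac{X^2}\pi\sum_{n\leq X}\frac1{n\log(2X/n)}\sim\frac1\pi X^2\log\log X.
\]
\end{remark}

\begin{remark}
Unlike \cite{Breteche}, we obtain no error terms. Without growth hypotheses none can be expected, even in one variable \cite{DV18}. Also, our hypothesis at the real point is stronger than the one in Theorem \ref{thCV}, so our results do not contain that theorem, nor renewal theorems for distributions without exponential moments.
\end{remark}

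\end{document}
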